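\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Ftr}{F^{\mathrm{full}}}
\newcommand{\ttt}{\bm{t}}
\newcommand{\sss}{\bm{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\GD}{GD}
\DeclareMathOperator{\RGS}{RGS}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}
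\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$W$-Hurwitz numbers beyond genus zero]{Hurwitz numbers for reflection groups:\\ beyond genus zero and well generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a uniform formula for the number of full reflection factorizations, of any length, of any element of a finite real reflection group. We also count the minimum-length full factorizations of a parabolic quasi-Coxeter element in every complex reflection group, well generated or not. Both results extend the formula of Douvropoulos, Lewis and Morales. Neither proof uses the classification of reflection groups or a computer.
\end{abstract}

\maketitle

\section{Introduction}

Hurwitz \cite{Hu} reduced the enumeration of branched covers of the sphere to that of transitive factorizations into transpositions. For a permutation in $\mathfrak S_n$ with cycle lengths $\lambda_1,\dots,\lambda_c$, he found that the shortest such factorizations, which correspond to covers of genus $0$, number
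\[
(n+c-2)!\; n^{c-3}\prod_{i=1}^c\frac{\lambda_i^{\lambda_i}}{(\lambda_i-1)!}.
\]

Douvropoulos, Lewis and Morales \cite{DLM1,DLM2,DLM3} carried this formula over to a finite reflection group $W\le \mathrm{GL}(V)$ with set of reflections $\RRR$. They call a factorization of $g\in W$ into reflections \emph{full} if its factors generate $W$. We write $\Ftr_W(g;L)$ for the number of full factorizations of $g$ of length $L$. Throughout, $n=\dim V$, $k=\codim V^g$, and $W_g$ is the pointwise stabilizer of the fixed space $V^g$. The element $g$ is \emph{parabolic quasi-Coxeter} if it has a factorization $\ttt=(t_1,\dots,t_k)$ into $k$ reflections that generate $W_g$. For a tuple of reflections, $\GD$ denotes the determinant of the matrix of pairings between its roots and its coroots.

\begin{theorem}[{\cite[\S1.1]{DLM3}}]\label{thm:DLM}
Let $W$ be a well generated complex reflection group of rank $n$, and let $g$ be parabolic quasi-Coxeter, with $\ttt$ as above. The shortest full factorizations of $g$ have length $2n-k$, and
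\[
\Ftr_W(g;2n-k)=\frac{(2n-k)!}{k!}\,F^{\mathrm{red}}_W(g)\sum_{\sss\in\RGS(W,g)}\frac{\GD(\ttt)}{\GD(\ttt,\sss)}.
\]
Here $F^{\mathrm{red}}_W(g)$ counts the factorizations of $g$ of length $k$, and $\RGS(W,g)$ consists of the sets of $n-k$ reflections that generate $W$ together with $\ttt$.
\end{theorem}

Their proof goes through the classification and includes a computation of several days for $E_8$. In \cite[\S4.3]{DLM3} they ask for a uniform proof, and for extensions to other elements and other groups.

Outside the range of Theorem~\ref{thm:DLM}, the uniform formulas that we know of concern special elements. Chapuy and Stump \cite{CS} counted factorizations of Coxeter elements of every length. Douvropoulos \cite{Do} proved their formula uniformly and obtained structural results for regular elements. For arbitrary elements of the infinite family $G(m,p,n)$, the problem has been reduced to the symmetric group \cite{PR,DLM1,FGK,FG}. For exceptional groups there is the method of \cite{DLM1}, which requires the character tables of all reflection subgroups.

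\subsection{Main theorems}

Both of our formulas are sums over the sets
\[
\Gen_j(W,g):=\bigl\{(\ttt,\sss)\in\RRR^k\times\RRR^j:\ t_1\cdots t_k=g,\ \langle\ttt,\sss\rangle=W\bigr\}.
\]
No condition is placed on the product of the $s_i$.

\subsubsection*{The real case}
Let $W$ be real. Choose roots $\rho_t$ with $\langle\rho_t,\rho_t\rangle=2$, and regard vectors as linear functions on $V$. Let $\OO$ be the ring of rational functions whose poles lie on the reflecting hyperplanes. By Lemma~\ref{lem:E} there is a unique linear functional $\EE$ on $\OO$ such that
\begin{equation}\label{eq:axioms}
\EE(1)=1,\qquad \EE(\partial_v\varphi)=\EE(v\varphi),\qquad \EE\Bigl(\frac1{\beta_1\cdots\beta_l}\Bigr)=0
\end{equation}
for all $v\in V$, $\varphi\in\OO$, and linearly independent roots $\beta_1,\dots,\beta_l$ with $l\ge1$. On polynomials it is the standard Gaussian expectation. The \emph{weight} of a tuple of reflections is
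\[
\wt(t_1,\dots,t_l):=(-1)^l\,\EE\bigl(\rho_{t_1}^{-2}\cdots\rho_{t_l}^{-2}\bigr).
\]
It is computed from the Gram matrix of the roots by finitely many rational operations, and it equals $1/\GD$ when the roots are independent (Section~\ref{sec:E}).

\begin{theorem}[main theorem for real groups]\label{thm:real}
For every finite real reflection group $W$, every $g\in W$, and every $j\ge0$,
\[
\Ftr_W(g;k+2j)=\frac{(k+2j)!}{k!\,j!}\sum_{(\ttt,\sss)\in\Gen_j(W,g)}\GD(\ttt)\,\wt(\ttt,\sss).
\]
\end{theorem}

Every factorization of $g$ has length $k+2j$ for some $j\geq 0$, so this covers all elements in all genera.

\subsubsection*{The complex case}
Let $j_W(g)$ be the least number of reflections that generate $W$ together with $W_g$.

\begin{theorem}[main theorem for complex groups]\label{thm:complex}
Let $W$ be any finite complex reflection group, let $g\in W$, and put $j=j_W(g)$. Then $g$ has no full factorization of length less than $k+2j$, and
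\[
\Ftr_W(g;k+2j)=\frac{(k+2j)!}{k!\,j!}\;\lim_{q\to1}\,\frac1{(1-q)^j}\sum_{(\ttt,\sss)\in\Gen_j(W,g)}\frac{\det(1-qg)}{\det(1-qgs_1\cdots s_j)}.
\]
\end{theorem}

The existence of the limit is part of the statement. A pair in $\Gen_j(W,g)$ yields the full factorization $t_1\cdots t_k\,s_1s_1^{-1}\cdots s_js_j^{-1}$. So whenever this set is nonempty, the theorem counts the shortest full factorizations. This happens for every parabolic quasi-Coxeter element of every complex reflection group.

For groups that are not real, we do not obtain the counts of length greater than $k+2j_W(g)$. In particular we miss the shortest full factorizations of the elements for which the sum above is empty. There is an obstruction here: Proposition~\ref{prop:nogo} shows that Theorem~\ref{thm:real} does not extend to complex groups for any continuous choice of weight.

\subsection{Recovering the formula of Douvropoulos, Lewis and Morales}

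In the setting of Theorem~\ref{thm:DLM}, we have $j_W(g)=n-k$, and every factorization of $g$ of length $k$ generates $W_g$ \cite{BGRW,DLM2}. (We use these two facts only for this comparison.) Thus $\Gen_{n-k}(W,g)$ consists of such a factorization together with an ordering of a member of $\RGS(W,g)$, and the $n$ roots involved are independent. By Lemma~\ref{lem:det}, each summand of Theorem~\ref{thm:complex}, divided by $(1-q)^{n-k}$, tends to $\GD(\ttt)/\GD(\ttt,\sss)$, and this ratio depends only on $g$ and $\sss$. Theorem~\ref{thm:DLM} follows. For real groups it also follows from Theorem~\ref{thm:real} and Lemma~\ref{lem:indep}.

\subsection{Overview of the paper}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:proofs} gives examples and then proves the two theorems; the proof of Theorem~\ref{thm:real} needs only Sections~\ref{sec:GD}, \ref{sec:E} and~\ref{sec:real}. Section~\ref{sec:further} contains the obstruction just mentioned and an open question. Two linear functionals are constructed in Appendix~\ref{app}.

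\section{Preliminaries and background}\label{sec:prelim}

\subsection{Reflection groups and Gram determinants}\label{sec:GD}

We write a reflection as $t(v)=v-\langle v,\check\rho_t\rangle\rho_t$, and set $\GD(\ttt)=\det(\langle\rho_{t_a},\check\rho_{t_b}\rangle)_{a,b}$. This is nonzero exactly when the roots are independent. For a reflection subgroup $G\le W$ we put $\RRR_G=\RRR\cap G$. Pointwise stabilizers of subspaces are called \emph{parabolic}; they are reflection subgroups by Steinberg's theorem \cite{St}. The next lemma is classical.

\begin{lemma}\label{lem:det}
If the roots of $t_1,\dots,t_l$ are independent, then the determinant of $1-t_1\cdots t_l$ on their span is $\GD(\ttt)$.
\end{lemma}

\begin{proof}
The map $1-t_1\cdots t_l=\sum_i t_1\cdots t_{i-1}(1-t_i)$ sends $v$ to $\sum_i\langle v,\check\rho_{t_i}\rangle\, t_1\cdots t_{i-1}\rho_{t_i}$. The vectors $t_1\cdots t_{i-1}\rho_{t_i}$ are obtained from the $\rho_{t_i}$ by a unitriangular matrix.
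\end{proof}

Hence a factorization of $g$ with independent roots has length $k$. Conversely, the hyperplanes of a factorization of length $k$ intersect exactly in $V^g$, so its roots are independent and its factors lie in $W_g$. In a real group such factorizations always exist \cite[Lem.~2]{Ca}.

\subsection{The Gaussian functional}\label{sec:E}

In this subsection the roots may be any finite set of nonzero vectors in a Euclidean space.

\begin{lemma}\label{lem:E}
There is a unique linear functional $\EE$ on $\OO$ satisfying \eqref{eq:axioms}.
\end{lemma}

Existence is proved in Appendix~\ref{app}. Uniqueness comes from the following way of computing $\EE$. The second rule in \eqref{eq:axioms} removes numerators. If the roots in a denominator satisfy a relation $\beta_0=\sum_{i\geq1} c_i\beta_i$, multiply repeatedly by $1=\sum c_i\beta_i/\beta_0$ until each term has lost one of the $\beta_i$. This leads to monomials $\beta^{-a}=\beta_1^{-a_1}\cdots\beta_l^{-a_l}$ in independent roots, with all $a_i\ge1$. Let $(\Gamma_{ab})$ be the inverse of their Gram matrix. The second rule with $v=\sum_i\Gamma_{1i}\beta_i$ and $\varphi=\beta_1\beta^{-a}$ gives
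\begin{equation}\label{eq:rec}
(a_1-1)\,\EE(\beta^{-a})=-\sum_{i=1}^l\Gamma_{1i}\,\EE(\beta_1\beta_i\beta^{-a}).
\end{equation}
This lowers the exponents until the first or third rule applies.

\begin{lemma}\label{lem:indep}
If the roots of $\ttt$ are independent, then $\wt(\ttt)=1/\GD(\ttt)$.
\end{lemma}

\begin{proof}
Suppose that all $a_i\in\{1,2\}$ and that some $a_i=1$. Then $\EE(\beta^{-a})=0$, by \eqref{eq:rec} and induction on the number of exponents equal to $2$. So when all $a_i=2$, only the term $i=1$ survives in \eqref{eq:rec}. Now use $\Gamma_{11}=\GD(t_2,\dots,t_l)/\GD(t_1,\dots,t_l)$ and induction on $l$.
\end{proof}

\subsection{Dunkl operators and Cherednik algebras}\label{sec:cherednik}

Let $W$ be complex, and let $\alpha_s\in V^*$ define the hyperplane of $s\in\RRR$. Let $m$ be an indeterminate, and let $\DD_V$ be the ring of differential operators on the complement of the hyperplanes, with $m$ adjoined. The \emph{Dunkl operators}
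\[
D_v=D_v^W:=\partial_v+m\sum_{s\in\RRR}\frac{\alpha_s(v)}{\alpha_s}\,s\ \in\ \DD_V\rtimes W\qquad(v\in V)
\]
generate, together with $V^*$ and $W$, the \emph{rational Cherednik algebra} $H(W,V)$ over $\CC[m]$. (The version with $s-1$ in place of $s$ differs from this one by an automorphism of $\DD_V\rtimes W$.)

We use the following standard facts \cite{DO,EG}. The $D_v$ commute, and $wD_vw^{-1}=D_{wv}$. The monomials $x^\beta wD^\gamma$ form a $\CC[m]$-basis of $H(W,V)$, the \emph{PBW basis}, and they remain linearly independent operators at every complex value of $m$. For $x\in V^*$ and an invariant $f\in S(V)^W$,
\begin{equation}\label{eq:comm}
[D_v,x]=x(v)+m\sum_{s\in\RRR}(sx-x)(v)\,s,\qquad [f(D),x]=(\partial_xf)(D).
\end{equation}
With dual bases $x_i$ and $v_i$, the Euler field is $\eu_V=\sum_ix_i\partial_{v_i}=\sum_ix_iD_{v_i}-m\sum_{s\in\RRR}s$.

An element is \emph{elliptic} if it fixes no nonzero vector. The next lemma is a standard consequence of \cite{AFLS}.

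\begin{lemma}\label{lem:trace}
Let $P$ be a reflection group on $N$, and $\theta$ a class function on $P$ supported on elliptic elements. There is a $\CC[m]$-linear trace $\tau\colon H(P,N)\to\CC[[m]]$ with $\det_{N^*}(1-y)\,\tau(y)=\theta(y)$ for all $y\in P$.
\end{lemma}

\begin{proof}
At $m=0$ the algebra is the crossed product $H_0$ of a Weyl algebra with $P$. By \cite{AFLS}, its Hochschild homology vanishes in odd degrees, and $HH_0(H_0)$ has a basis given by representatives of the elliptic classes. This provides $\tau$ modulo $m$. Suppose that $\tau$ is a trace modulo $m^i$. The coefficient of $m^i$ in $\tau([a,b])$ is a functional on $H_0\otimes H_0$ that kills Hochschild boundaries. Since $HH_1(H_0)=0$, it factors through the commutator map. So $\tau$ can be corrected in degree $i$ to be a trace modulo $m^{i+1}$. Adding $m^i$ times a trace of $H_0$ restores the values on elliptic elements.
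\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We begin with examples that lie outside Theorem~\ref{thm:DLM}.

\begin{example}
The element $-1$ of $B_2$ is not parabolic quasi-Coxeter. The set $\Gen_1(B_2,-1)$ has $8$ elements, each with $\GD(\ttt)=4$ and $\wt(\ttt,\sss)=1/8$. Theorem~\ref{thm:real} gives $\frac{4!}{2!}\cdot4=48$ full factorizations of length $4$. Indeed, there are $64$ factorizations of this length, of which $16$ lie in a subgroup $A_1^2$. For the identity of $A_2$ and $j=3$ there are $24$ generating triples, each of weight $1/12$. This gives the genus-$1$ count $\frac{6!}{3!}\cdot2=240=3^5-3$.
\end{example}

\begin{example}
The group $G_{12}$ has rank $2$ and needs three generating reflections. It has $768$ generating triples. Their products $w$ satisfy $\det(1-qw)=1\pm\sqrt{-2}\,q-q^2$, with each sign occurring $384$ times. Theorem~\ref{thm:complex} gives
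\[
\Ftr_{G_{12}}(\mathrm{id};6)=\frac{6!}{3!}\,\lim_{q\to1}\frac{384}{1-q}\cdot\frac{2(1-q^2)}{1+q^4}=92160.
\]
The character formula gives $125952$ factorizations of length $6$, of which $33792$ lie in proper reflection subgroups. The difference is again $92160$.
\end{example}

\subsection*{Outline of the proof}

For real groups we express $\exp(z\sum_{t\in\RRR}t)$ as a Gaussian integral, by showing that a certain differential form is closed (Section~\ref{sec:real}). This uses the invariant quadratic form. For complex groups we replace that form by an invariant of higher degree, and build a twisted trace on the Cherednik algebra that is localized along $V^g$ (Sections~\ref{sec:symbols} and~\ref{sec:twisted}). A symmetry $m\leftrightarrow-1-m$ and a degree bound then force a generating polynomial to factor (Section~\ref{sec:framed}). Theorem~\ref{thm:complex} follows by comparing its highest and lowest coefficients (Section~\ref{sec:end}). The sources of these methods are discussed in Section~\ref{sec:sources}.

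\subsection{Real groups}\label{sec:real}

Let $W$ be real and let $G\le W$ be a reflection subgroup. Put
\[
u_t=-\rho_t^{-2},\qquad U=\sum_{t\in\RRR_G}u_t,\qquad A=\sum_{t\in\RRR_G}t.
\]

\begin{proposition}\label{prop:exp}
In $\CC G[[z]]$ we have
\[
e^{zA}=\sum_{l\ge0}\frac{z^l}{l!}\sum_{\ttt\in\RRR_G^l}\GD(\ttt)\;\EE\bigl(u_{t_1}\cdots u_{t_l}\,e^{z^2U}\bigr)\;t_1\cdots t_l.
\]
\end{proposition}

\begin{proof}
By uniqueness, $\EE$ is $W$-invariant, so both sides are central. It suffices to compare their traces in an irreducible representation, with character $\chi$, in which $A$ acts by a scalar $a$. Let $\gamma$ be the inclusion of $V$ in its Clifford algebra, with $\gamma(v)^2=\langle v,v\rangle$. For $x\in V$ off the hyperplanes, set
\[
\mathsf D=\gamma(x)\otimes1+z\sum_{t\in\RRR_G}\frac{\gamma(\rho_t)\otimes t}{\rho_t(x)}.
\]
We claim that $\mathsf D^2$ is the scalar $Q=\langle x,x\rangle+2za-2z^2U$. For this we must show that the terms $\gamma(\rho_s)\gamma(\rho_t)\otimes st/(\rho_s\rho_t)$ with $s\ne t$ cancel.

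Group them into orbits of the move $(s,t)\mapsto(t,tst)$, which preserves $st$. An orbit is a cyclic sequence of pairs $(s_i,s_{i+1})$. The terms do not depend on the signs of the roots, so we may choose roots $\beta_i$ for the $s_i$ that arise by successive rotations of a plane through a fixed angle $\psi$. Then $\gamma(\beta_i)\gamma(\beta_{i+1})$ is independent of $i$, and $\beta_i(x)=c\cos\psi_i$ with $\psi_i=\psi_0+i\psi$. Since
\[
\frac1{\cos\psi_i\cos\psi_{i+1}}=\frac{\tan\psi_{i+1}-\tan\psi_i}{\sin\psi},
\]
the sum over the orbit telescopes to zero. This proves the claim.

Fix an orthonormal basis $e_1,\dots,e_n$. Let $T$ be the functional that takes the coefficient of $\gamma(e_1)\cdots\gamma(e_n)$ in the first tensor factor and the trace in the second. Then $T(bb')=(-1)^{n-1}T(b'b)$ whenever $b$ has Clifford degree one. Let $\eta=d\mathsf D$, a matrix-valued $1$-form in the variables $(x,z)$. Since $dQ=\mathsf D\eta+\eta\mathsf D$,
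\[
dQ\wedge T(\eta^n)=T(\mathsf D\eta^{n+1})+T(\eta\mathsf D\eta^n)=0,
\]
because moving the first $\eta$ to the end costs the sign $(-1)^{n-1}(-1)^n$. Also $d\eta=0$. Hence the $n$-form $e^{-Q/2}T(\eta^n)$ is closed.

Let $J$ be the coefficient of $dx=dx_1\cdots dx_n$ in $T(\eta^n)$. Closedness says that
\[
\partial_z\bigl(e^{-za+z^2U}J\bigr)\in\sum_i(\partial_{x_i}-x_i)\,\OO[[z]].
\]
The functional $\EE$ kills the right side, so $\EE(e^{-za+z^2U}J)$ does not depend on $z$.

It remains to compute $J$. For fixed $z$ we have
\[
\eta=\sum_i\gamma(e_i)\,dx_i\otimes1+z\sum_tu_t\,\gamma(\rho_t)\,d\rho_t\otimes t.
\]
The top Clifford coefficient of $\gamma(v_1)dv_1\cdots\gamma(v_n)dv_n$ is $\det(v_1,\dots,v_n)^2dx$. Let $l$ of the $v_i$ be the roots of $\ttt$, and let the others range over the basis. By the Cauchy--Binet formula these squared determinants add up to $(n-l)!\,\GD(\ttt)$. There are $\binom nl$ choices of positions, so
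\[
J=n!\sum_{l}\frac{z^l}{l!}\sum_{\ttt\in\RRR_G^l}\GD(\ttt)\,u_{t_1}\cdots u_{t_l}\,\chi(t_1\cdots t_l).
\]
Comparison with $z=0$ gives $\EE(e^{z^2U}J)=n!\,\chi(1)e^{za}=n!\,\chi(e^{zA})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take the coefficient of $z^{k+2j}g$ in Proposition~\ref{prop:exp}. By Section~\ref{sec:GD}, only $l=k$ contributes. So the number of factorizations of $g$ into $k+2j$ reflections of $G$ is
\[
\frac{(k+2j)!}{k!\,j!}\sum_{\substack{(\ttt,\sss)\in\RRR_G^k\times\RRR_G^j\\ t_1\cdots t_k=g}}\GD(\ttt)\wt(\ttt,\sss).
\]
The summands do not depend on $G$. M\"obius inversion in the lattice of reflection subgroups therefore leaves, on both sides, the tuples that generate $W$.
\end{proof}

\subsection{Complex groups: symbols along a flat}\label{sec:symbols}

From now on $W$ is complex. Fix a parabolic subgroup $P$, and put $X=V^P$, $N=X^\perp$, and $r=\dim X$. Let $X^\circ$ be the complement in $X$ of the hyperplanes that do not contain it. Let $\mathcal C=\CC[X^\circ\times X^*]$, with dual coordinates $x_i$ and $p_i$. We regard elements of $S(V)$ as functions on $V^*=X^*\oplus N^*$. The following lemma is proved in Appendix~\ref{app}.

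\begin{lemma}\label{lem:I}
There is a homogeneous $f\in S(V)^W$ of degree $d\ge2$ with the following property. If $h_0=\sum_ix_ip_i-f(p)\in\mathcal C$, then some linear functional $\mathcal I$ on $e^{-h_0}\mathcal C$ kills all partial derivatives and satisfies $\mathcal I(e^{-h_0})=1$.
\end{lemma}

Fix $f$ and $\mathcal I$. Let $\delta$ be an indeterminate, and put $\eps=\delta^2$ and $q=e^{-\eps}$. Let $\DD_N$ be the ring of Section~\ref{sec:cherednik} for the group $P$ acting on $N$. Consider the algebras
\[
\Sym=\bigl(\mathcal C\otimes H(P,N)\bigr)[[\delta]]\ \subseteq\ \widetilde\Sym=\bigl(\mathcal C\otimes(\DD_N\rtimes P)\bigr)[[\delta]],
\]
in which elements of $\mathcal C$ are multiplied by the rule $a\star b=\sum_\beta\frac{\eps^{|\beta|}}{\beta!}\,\partial_p^\beta a\,\partial_x^\beta b$. There is a homomorphism $\sigma\colon\DD_V\rtimes P\to\widetilde\Sym[\delta^{-1}]$ that fixes $m$ and $P$ and is given by
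\[
x\mapsto x|_X+\delta\,x|_N\quad(x\in V^*),\qquad \partial_v\mapsto\eps^{-1}p(v)\quad(v\in X),\qquad \partial_v\mapsto\delta^{-1}\partial_v\quad(v\in N).
\]
If $s\notin P$, then $\sigma(1/\alpha_s)$ is a geometric series in $\Sym$. If $s\in P$, it is $\delta^{-1}/\alpha_s$.

As in \cite{BE}, we pass from $W$ to $P$ by using matrices. Let $\pi\colon\DD_V\rtimes W\to\DD_V\rtimes P$ discard the group elements outside $P$, and let $u,u'$ range over representatives of $P\backslash W$. Since $ua=\sum_{u'}\pi(uau'^{-1})\,u'$, the map $a\mapsto(\pi(uau'^{-1}))_{u,u'}$ is an algebra homomorphism. Let $\hat a$ be the result of applying $\sigma$ to the entries of this matrix, extended linearly in $\eps$. The generators behave as follows.
\begin{itemize}
\item The matrix $\hat x$ is diagonal, with entries $\sigma(ux)$.
\item The matrix $\hat w$ is monomial, with an entry from $P$ at $(u,u')$ when $Pu'=Puw$.
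\item The diagonal entries of $\eps\hat D_v$ are $\eps\sigma(D^P_{uv})=p((uv)_X)+\delta D^P_{(uv)_N}$. An off-diagonal entry is a sum over the reflections $s$ with $suu'^{-1}\in P$. These are not in $P$, so the entry lies in $\eps m\Sym$.
\end{itemize}

Let $\dist(u,u')$ be the rank of $(u^{-1}-u'^{-1})|_X$. This is a metric on $P\backslash W$, because $P$ is the pointwise stabilizer of $X$. The matrices whose $(u,u')$ entry lies in $\eps^{\dist(u,u')}\Sym$ form an algebra $\mathcal M$, which contains $\hat x$ and $\eps\hat D_v$. Put
\[
B=f(\eps D),\qquad h=\eps\,\eu_V-B.
\]
Both commute with $W$. As $\eps\sigma(\eu_V)=\sum x_ip_i+\eps\,\eu_N$, we have $\hat h\in\mathcal M$, and $\hat h$ is congruent to the scalar matrix $h_0$ modulo $\delta$.

Any matrix or scalar $a$ over $\widetilde\Sym$ with $a\equiv h_0\pmod\delta$ has an exponential. Write $\sum_i(-\lambda)^ia^{\star i}/i!=e^{-\lambda h_0}K(\lambda)$, where $e^{-\lambda h_0}$ is the ordinary exponential and multiplies pointwise. Then $K(0)=1$ and
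\begin{equation}\label{eq:K}
\partial_\lambda K=h_0K-e^{\lambda h_0}\bigl(a\star(e^{-\lambda h_0}K)\bigr).
\end{equation}
The operator on the right raises the order in $\delta$, so each coefficient of $\delta^i$ in $K$ is a polynomial in $\lambda$. We set $\exp(-a)=e^{-h_0}K(1)$. For the same reason, the identities between formal series in $\lambda$ used below may be specialized to $\lambda=1$. In particular,
\[
E:=\exp(-\hat h)\in e^{-h_0}\mathcal M,\qquad E\equiv e^{-h_0}\pmod\delta.
\]

\subsection{A twisted trace}\label{sec:twisted}

Take $\theta$ and $\tau$ as in Lemma~\ref{lem:trace}, and put $\phi=\mathcal I\otimes\tau$. Integration by parts gives $\mathcal I(\partial_p^\beta a\,\partial_x^\beta b)=\mathcal I(\partial_x^\beta a\,\partial_p^\beta b)$. Hence $\phi(a\star b)=\phi(b\star a)$ for $a\in\Sym$ and $b\in e^{-h_0}\Sym$. For $a\in H(W,V)[\eps]$, define
\[
\Phi(a)=\eps^{-r}\sum_u\phi\bigl((\hat aE)_{uu}\bigr)\in\CC[[m]]((\delta)).
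\]
Extend $\theta$ by zero to $W$. Let $\theta^W(w)=\sum_u\theta(uwu^{-1})$ be the induced class function, extended linearly to the group algebra. Put $A=\sum_{s\in\RRR}s$ and $\Delta(w)=\det_{V^*}(1-qw)=\det_V(1-qw^{-1})$.

\begin{proposition}\label{prop:Phi}
For $w\in W$ we have $\Delta(w)\Phi(w)=\theta^W(e^{m\eps A}w)$.
\end{proposition}

\begin{proof}
We show that $\Theta(w):=\Delta(w)\Phi(w)$ satisfies $\partial_\eps\Theta(w)=m\sum_s\Theta(sw)$, and that it is a power series in $\delta$ with constant term $\theta^W(w)$. These properties determine $\Theta$, and the right side has them.

For $x\in V^*$, put $B_x=(\partial_xf)(\eps D)$ and $\tilde x=x-B_x/d$. By \eqref{eq:comm} and Euler's identity,
\begin{equation}\label{eq:eigen}
[h,B]=-d\eps B,\quad [h,B_x]=(1-d)\eps B_x,\quad [h,\tilde x]=\eps\tilde x,\quad h=\eps\Bigl(\sum_{i=1}^n\tilde x_iD_{v_i}-mA\Bigr),
\end{equation}
where the last sum is over dual bases of $V^*$ and $V$.

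\smallskip\noindent\textbf{Step 1:} $\eps\partial_\eps\Phi(w)=-\Phi(hw)$.
The operator $\nabla=\eps\partial_\eps+\sum_ip_i\partial_{p_i}-\frac12\operatorname{ad}(\eu_N)$ is a derivation of $\star$ and kills the image of $\sigma$. Moreover $\phi(\nabla b)=(\eps\partial_\eps-r)\phi(b)$. So $\eps\partial_\eps\Phi(w)$ is obtained by replacing $E$ with $\nabla E$ in the definition of $\Phi(w)$.

We have $\nabla\hat h=\hat h-(d-1)\hat B$. The formula for the derivative of an exponential and \eqref{eq:eigen} give
\[
\nabla E=-\Bigl(\int_0^1e^{-\lambda\operatorname{ad}\hat h}(\nabla\hat h)\,d\lambda\Bigr)E=-(\hat h+\kappa\hat B)E
\]
for some $\kappa\in\CC[[\eps]]$. Since $\hat h$ commutes with $E$, the functional $\Phi$ kills $[h,Bw]=-d\eps Bw$. This completes Step~1.

\smallskip\noindent\textbf{Step 2:} the differential equation.
By \eqref{eq:eigen} we have $E\hat{\tilde x}=q\hat{\tilde x}E$, so $\Phi(\tilde xa)=q\Phi(a\tilde x)$. Taking $a=D_vw$ gives
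\[
\Phi\bigl((\tilde x-q\,\widetilde{wx})D_vw\bigr)=q\,\Phi([D_v,wx]\,w).
\]
Let $C=qw(1-qw)^{-1}$, acting on $V^*\otimes\CC((\eps))$. By linearity, $\Phi(\tilde xD_vw)=\Phi([D_v,Cx]w)$. Summing over dual bases and using \eqref{eq:comm} and \eqref{eq:eigen}, we obtain
\[
\eps^{-1}\Phi(hw)=\tr(C)\,\Phi(w)-m\sum_s\bigl(1-\tr((s-1)C)\bigr)\Phi(sw).
\]
Since $s-1$ has rank one and $1-qsw=(1-(s-1)C)(1-qw)$, the coefficient inside the sum is $\Delta(sw)/\Delta(w)$. Also $\partial_\eps\Delta(w)=\tr(C)\Delta(w)$. Together with Step~1, this gives $\partial_\eps\Theta(w)=m\sum_s\Theta(sw)$.

\smallskip\noindent\textbf{Step 3:} the initial value.
Writing $x=\tilde x+B_x/d$, we see from \eqref{eq:eigen} that $E\hat x-\hat xE\in\eps\,e^{-h_0}\mathcal M$. Thus the coefficient of $\eps^{\dist(u,u')}$ in $E_{uu'}$ is annihilated by the function $(u'x-ux)|_X$. If $u\ne u'$, this function is nonzero for some $x$. Therefore
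\begin{equation}\label{eq:offdiag}
E_{uu'}=O\bigl(\delta\,\eps^{\dist(u,u')}\bigr)\qquad(u\ne u').
\end{equation}

Now $(\hat wE)_{uu}=\hat w_{uu'}E_{u'u}$, where $Pu'=Puw$. If $u'\ne u$, then $\dist(u,u')\ge r-\dim V^w$, while $\Delta(w)$ has order $\dim V^w$ in $\eps$. By \eqref{eq:offdiag}, this $u$ contributes $O(\delta)$ to $\Theta(w)$. If $u'=u$, then $y=uwu^{-1}$ lies in $P$, and $\Delta(w)=(1-q)^r\det_{N^*}(1-qy)$. This $u$ contributes $\det_{N^*}(1-y)\tau(y)+O(\delta)=\theta(y)+O(\delta)$.
\end{proof}

\subsection{A symmetry and a factorization}\label{sec:framed}

Put $\res(\sum_wa_ww)=\sum_wa_w$ for $a_w\in\DD_V$, and let $\ee_G=|G|^{-1}\sum_{w\in G}w$. For a reflection subgroup $G$, let $\LL^G(m)=\res f(D^G)$, a $G$-invariant differential operator. We write $\dagger$ for the formal adjoint, which fixes functions and $m$ and negates each $\partial_v$. The next lemma is a variant of the parameter symmetries studied by Berest and Chalykh \cite{BC}.

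\begin{lemma}\label{lem:sym}
We have $\LL^G(m)^\dagger=(-1)^d\LL^G(-1-m)$.
\end{lemma}

\begin{proof}
The difference of the two sides has order less than $d$ and is homogeneous of degree $-d$. If it is nonzero, the coefficients of its principal symbol have negative degree, so one of them has a pole on a hyperplane $H=\ker\alpha$ of $G$. We show that there is no such pole.

Let $G_H$ be the pointwise stabilizer of $H$ in $G$, cyclic of order $\nu$. Split $V=H\oplus H^\perp$, and put $\vartheta=\alpha\partial_\alpha$ and $D=\partial_\alpha+\frac m\alpha\sum_{1\ne s\in G_H}s$. Induction on $b$ gives
\[
\res(D^b)=\alpha^{-b}\prod_{i=0}^{b-1}(\vartheta-a_i),\qquad a_i=a_i(m)=\begin{cases}i-m(\nu-1)&\text{if }\nu\mid i,\\ i+m&\text{otherwise.}\end{cases}
\]
Put $Y_m=\res(D^\nu)$. Expand operators in Laurent series in $\alpha$, and grade them by $\deg\alpha=1$ and $\deg\partial_\alpha=-1$. Call an operator \emph{$m$-regular} if each of its homogeneous components has the form $\Pi\alpha^{\nu c}$ or $\Pi Y_m^c$ with $c\ge0$. Here $\Pi$ is a polynomial in $\vartheta$ and $m$ whose coefficients are differential operators on $H$ with rational coefficients. The principal symbol of such a component has no pole on $H$, so the same is true of any $m$-regular operator.

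Apply the matrix homomorphism of Section~\ref{sec:symbols} to the pair $G_H\le G$, without $\sigma$. It shows that $\LL^G\ee_{G_H}=[G:G_H]\,\pi(f(D^G)\ee_G)$ lies in the algebra generated by $G_H$, the operator $D$, the derivatives $\partial_H$ along $H$, and the functions $\varphi$ without a pole on $H$. So $\LL^G$ is a sum of terms $\varphi\,\partial_H^\beta\res(D^b)$. As it is $G_H$-invariant, only degrees divisible by $\nu$ occur. A component of degree $-\nu c$ comes from terms with $b\ge\nu c$, and $\res(D^{\nu c})=Y_m^c$. Thus $\LL^G(m)$ is $m$-regular.

Finally, $\vartheta^\dagger=-\vartheta-1$, and for $0\le i<\nu$ the numbers $\nu-1-a_i(m)$ are a permutation of the $a_i(-1-m)$. Hence $Y_m^\dagger=(-1)^\nu Y_{-1-m}$. So both sides of the lemma are $(-1-m)$-regular, and so is their difference.
\end{proof}

Now let $g\in W$ and $P=W_g$, so that $r=n-k$. For a reflection subgroup $G$ with $P\le G\le W$, define
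\[
M_G=\sum_{l\ge0}\frac{(m\eps)^l}{l!}\sum_{\sss\in\RRR_G^l}\frac1{\det(1-qgs_1\cdots s_l)}\ \in\ \CC[m]((\eps)).
\]
Let $M^{\mathrm{rel}}$ be the part of $M_W$ coming from tuples with $\langle P,\sss\rangle=W$. Thus $M^{\mathrm{rel}}=\sum_G\mu(G,W)M_G$, where $\mu$ is the M\"obius function of the lattice of reflection subgroups.

\begin{theorem}\label{thm:framed}
Let $j=j_W(g)$. There are a polynomial $Z(m)$ and a constant $R\in\CC$ such that
\[
\eps^rM_P=Z(m)+O(\eps),\qquad \eps^rM^{\mathrm{rel}}=R\,\bigl(m(m+1)\bigr)^jZ(m)\,\eps^{2j}+O(\eps^{2j+1}).
\]
\end{theorem}

\begin{proof}
Let $\theta$ be the uniform probability distribution on the $P$-conjugacy class of $g^{-1}$, which is elliptic on $N$. The constructions of Sections~\ref{sec:symbols} and~\ref{sec:twisted} apply to each $G$ in place of $W$, with the same $\mathcal C$, $f$, $\mathcal I$ and $\tau$. Summing Proposition~\ref{prop:Phi} over $w\in G$ gives $|G|\,\Phi(\ee_G)=[G:P]\,M_G$.

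Put $\bar h=\res h=\eps\,\eu_V-\eps^d\LL^G$. Then $\ee_Gh^i=\bar h^i\ee_G$, and this element commutes with $G$. So the diagonal entries of its matrix add up to $\sigma(\bar h)^i\ee_P$. We check below that $\sigma(\bar h)\equiv h_0\pmod\delta$, so we may write $\exp(-\sigma(\bar h))=e^{-h_0}K^G$ with $K^G\in\widetilde\Sym$. It follows that
\begin{equation}\label{eq:MK}
\sum_u(\hat\ee_GE)_{uu}=e^{-h_0}K^G\ee_P,\qquad \eps^rM_G=|P|\,\phi\bigl(e^{-h_0}K^G\ee_P\bigr).
\end{equation}
Taking $G=P$ proves the first assertion, with $Z=|P|\,\tau(\ee_P)$. For the second, we study $K^{\mathrm{rel}}=\sum_G\mu(G,W)K^G\ee_P$.

\smallskip\noindent\textbf{A degree bound.}
Filter $\mathcal C\otimes H(P,N)$ by giving $m^ax^\beta yD^\gamma$ the degree $2a+|\beta|+|\gamma|$, and $\mathcal C$ the degree $0$. The series in $\Sym$ whose coefficient of $\delta^i$ has degree at most $i$, for all $i$, form a subalgebra. It contains the entries of $\hat h$, by the description in Section~\ref{sec:symbols}. Hence it contains the entries of $e^{h_0}E$, and by \eqref{eq:MK} it contains $K^{\mathrm{rel}}$.

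\smallskip\noindent\textbf{Divisibility.}
Expanding the Dunkl operators in $f(D^G)$ gives
\[
\LL^G=f(\partial)+\sum_{l\ge1}m^l\sum_{\sss\in\RRR_G^l}\LL_{\sss}.
\]
Here $\LL_{\sss}$ does not depend on $G$ or $m$. It is a linear combination of products, in some order, of $l$ factors $1/\alpha_s$ and $d-l$ factors $\partial_v$. Since $\eps\sigma(\partial_v)\in\widetilde\Sym$ and $\eps\sigma(1/\alpha_s)\in\delta\widetilde\Sym$, we have $\eps^d\sigma(\LL_{\sss})\in\delta^l\widetilde\Sym$. In particular $\sigma(\bar h)\equiv h_0\pmod\delta$. Solving \eqref{eq:K} order by order now gives
\[
K^G=\sum_{l\ge0}m^l\sum_{\sss\in\RRR_G^l}K_{\sss},
\]
with $K_{\sss}\in\delta^l\widetilde\Sym$ independent of $G$. Only tuples with $\langle P,\sss\rangle=W$ survive in $K^{\mathrm{rel}}$, and these have $l\ge j$. So $m^j$ divides $K^{\mathrm{rel}}$ in $\widetilde\Sym$.

By Lemma~\ref{lem:sym}, $\LL^G$ has a second expansion of the same shape, with $-1-m$ in place of $m$ and $(-1)^d\LL_{\sss}^\dagger$ in place of $\LL_{\sss}$. So $(m+1)^j$ also divides $K^{\mathrm{rel}}$. The quotient by $(m(m+1))^j$ lies in $\Sym$, because the PBW basis stays independent at $m=0$ and at $m=-1$.

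\smallskip
The polynomial $(m(m+1))^j$ has filtration degree $4j$. By the degree bound, the coefficient of $\delta^i$ in the quotient vanishes for $i<4j$, and lies in $\mathcal C\otimes\CC P$ for $i=4j$. It is also unchanged by right multiplication by $\ee_P$. Hence
\[
K^{\mathrm{rel}}=\bigl(m(m+1)\bigr)^j\,b\,\ee_P\,\delta^{4j}+O(\delta^{4j+1})
\]
for some $b\in\mathcal C$. The second assertion follows from \eqref{eq:MK}, with $R=\mathcal I(e^{-h_0}b)$.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The term of $M_G$ indexed by $\sss\in\RRR_G^l$ has degree $l$ in $m$. Its order in $\eps$ is at least $l-n$, with equality exactly when $gs_1\cdots s_l=1$. Reversing and inverting such a tuple gives a factorization of $g$.

Let $F^{\mathrm{rel}}(L)$ be the number of factorizations of $g$ of length $L$ that generate $W$ together with $P$. Let $F_k$ be the number of all factorizations of length $k$; these lie in $P$. By the previous paragraph,
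\[
\frac{F^{\mathrm{rel}}(L)}{L!}=[m^L\eps^{L-k}]\,\eps^rM^{\mathrm{rel}},\qquad \deg Z\le k,\qquad [m^k]Z=\frac{F_k}{k!}.
\]
Theorem~\ref{thm:framed} shows that $F^{\mathrm{rel}}(L)=0$ for $L<k+2j$, which proves the first assertion. It also gives $F^{\mathrm{rel}}(k+2j)/(k+2j)!=R\,F_k/k!$.

To find $R$, take the coefficient of $m^j$ in $M^{\mathrm{rel}}$ and divide it by $M_P|_{m=0}=1/\det(1-qg)$. As $Z(0)\ne0$, the result is $R\eps^j+O(\eps^{j+1})$. Therefore
\begin{equation}\label{eq:rel}
\frac{F_k}{k!\,j!}\sum_{\substack{\sss\in\RRR^j\\ \langle P,\sss\rangle=W}}\frac{\det(1-qg)}{\det(1-qgs_1\cdots s_j)}=\frac{F^{\mathrm{rel}}(k+2j)}{(k+2j)!}\,\eps^j+O(\eps^{j+1}).
\end{equation}

It remains to pass to full factorizations. Let $\mathcal G$ be the set of reflection subgroups $G$ with $g\in G$ and $\langle P,G\rangle=W$. Keeping $j=j_W(g)$, put
\[
\Xi(G)=\frac1{k!\,j!}\sum_{(\ttt,\sss)\in\Gen_j(G,g)}\frac{\det(1-qg)}{\det(1-qgs_1\cdots s_j)}-\frac{\Ftr_G(g;k+2j)}{(k+2j)!}\,\eps^j.
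\]
For $G\in\mathcal G$ we have $G_g=G\cap P$, so $j_G(g)\ge j$. If equality holds, then \eqref{eq:rel} is valid for $(G,G_g)$ in place of $(W,P)$. If $j_G(g)>j$, it is valid because the sum is empty and the count is zero.

Sort the tuples on both sides of this equation by the subgroup $G'$ that they generate. We get $\sum_{G'}\Xi(G')=O(\eps^{j+1})$, where $G'$ runs over the reflection subgroups with $g\in G'$ and $\langle G_g,G'\rangle=G$. All of these belong to $\mathcal G$, and $G$ is one of them. By induction on $|G|$, we have $\Xi(G)=O(\eps^{j+1})$ for every $G\in\mathcal G$. Since $1-q=\eps+O(\eps^2)$, the case $G=W$ is the theorem.
\end{proof}

\section{Further comments}\label{sec:further}

\subsection{Some remarks on the proofs}\label{sec:sources}

Lewis and Reiner \cite{LR} proved that every reflection factorization in a real group is Hurwitz-equivalent to one of the form $t_1\cdots t_k\,s_1s_1\cdots s_js_j$. Theorem~\ref{thm:real} is an enumerative counterpart of their result. The cancellation in $\mathsf D^2$ is Dunkl's \cite{Du}, and the closed form is modeled on Quillen's Chern character form \cite{Qu}. Gaussian integrals over contours shifted into a chamber, which we use to construct $\EE$, appear in \cite{CE,FHV}.

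Proposition~\ref{prop:Phi} says that $\Phi$ agrees on $W$ with a combination of characters of Verma modules. Such characters are treated as twisted traces in \cite{ES}, and their differential equations are studied in \cite{KMP}. Trace densities for Cherednik algebras are constructed in \cite{Vi}. For the symmetric group, the power of $m(m+1)$ in Theorem~\ref{thm:framed} is familiar from the Mari\~no--Vafa formula; see \cite[\S3]{Zh}.

\subsection{An obstruction for complex groups}

Let $\mathcal X$ be the space of $5$-tuples of unitary reflections of order $2$ in $\CC^4$ in which any four roots are independent. On the real points of $\mathcal X$, the summand of Theorem~\ref{thm:real} is continuous, by Section~\ref{sec:E}. One might hope to extend it to all of $\mathcal X$.

\begin{proposition}\label{prop:nogo}
There is no continuous function $\omega$ on $\mathcal X$, invariant under unitary conjugation, such that
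\[
\Ftr_W(g;6)=\frac{6!}{4!}\sum_{(\ttt,s)\in\Gen_1(W,g)}\omega(\ttt,s)
\]
for all $W=G(p,p,4)$ with $p$ an odd prime and all $g=\operatorname{diag}(a,\bar a,b,\bar b)\in W$ with $a,b\ne1$.
\end{proposition}

\begin{proof}
By \cite[Thm.~5.2]{DLM1}, the left side is $p^3$ times the genus-$0$ Hurwitz number of the identity of $\mathfrak S_4$, so it equals $4\cdot6!\,p^3$.

Consider a factorization $\ttt$ of $g$ of length $4$. Its underlying transpositions multiply to the identity and move every coordinate. They do not act transitively, as that would take six factors. So they split the coordinates into two pairs, on each of which $g$ has determinant $1$. For each such splitting there are $6p^2$ factorizations, and $s$ may be any of the $4p$ reflections that join the two pairs. All these tuples lie in $\mathcal X$.

Fix the splitting $12|34$, the interleaving of the four factors, and the transposition underlying $s$. The remaining $p^3$ choices are conjugate under diagonal matrices. So this splitting contributes $p^3S(a,b)$ to the sum, where $S$ does not depend on $p$ and is continuous on pairs of unit complex numbers different from $1$.

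If $b\notin\{a,\bar a\}$, this is the only splitting, and $S(a,b)=96$. If $b=a$, there is a second splitting, conjugate to the first, and $S(a,a)=48$. As $p$ varies, the points of the first kind are dense, which is a contradiction.
\end{proof}

Thus for complex groups the sets $\Gen_j(W,g)$ seem to be too small to describe all factorizations. The following case of the question in \cite[\S4.3]{DLM3} remains open.

\begin{question}
Suppose that $W$ is not real and that $\Gen_j(W,g)$ is empty for $j=j_W(g)$. Is there a uniform formula for the number of shortest full factorizations of $g$?
\end{question}

\appendix

\section{Construction of the two functionals}\label{app}

\begin{proof}[Proof of existence in Lemma~\ref{lem:E}]
For $y\in V$ off the hyperplanes, put
\[
\EE_y(\varphi)=(2\pi)^{-n/2}\int_V\varphi(x+iy)\,e^{-\langle x+iy,\,x+iy\rangle/2}\,dx,
\]
where the inner product is extended bilinearly. By Cauchy's theorem this depends only on the chamber of $y$, and it satisfies the first two rules in \eqref{eq:axioms}. Let $\EE$ be the mean of $\EE_y$ for a standard Gaussian vector $y$.

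Let $\beta_1,\dots,\beta_l$ be independent, with dual basis $\beta_1^*,\dots,\beta_l^*$ of their span. For $\zeta\notin\mathbb R$ we have
\[
\frac1\zeta=-\frac i2\int_{\mathbb R}(\operatorname{sgn}\operatorname{Im}\zeta+\operatorname{sgn}c)\,e^{ic\zeta}\,dc.
\]
Apply this to each $\beta_a$, and use $\EE_y(e^{iv})=e^{-\langle v,v\rangle/2}$. It follows that $\EE(1/(\beta_1\cdots\beta_l))$ is a constant times the mean of
\[
\prod_{a=1}^l\bigl(\operatorname{sgn}\langle\beta_a,y\rangle+\operatorname{sgn}\langle\beta_a^*,y'\rangle\bigr),
\]
where $y$ and $y'$ are independent standard Gaussian vectors.

We conclude as for the angle-sum relations of McMullen \cite{Mc}. In each term of the expanded product, the $\beta_a$ that occur are orthogonal to the $\beta_b^*$ that occur. So the mean is unchanged if $y'$ is replaced by $-y$. Almost surely $\sum_a\langle\beta_a,y\rangle\langle\beta_a^*,y\rangle>0$, and then one factor of the product is zero.
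\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:I}]
Let $d=2|W|$. The invariants $\prod_{w\in W}(wv)^2$, for $v\in V$, have no common zero in $V^*\smallsetminus\{0\}$. By Bertini's theorem, a general $f\in S^d(V)^W$ has no nonzero critical point when restricted to any subspace of $X^*$ spanned by some of the forms $\alpha_s|_X$. Fix such an $f$, and put $f_i=\partial f/\partial p_i$ on $X^*$.

The operators $z_i=x_i-f_i(\partial)$ on $\CC[X^\circ]$ commute. The map $e^{-h_0}p^\beta a(x)\mapsto\partial^\beta a$, from $e^{-h_0}\mathcal C$ to $\CC[X^\circ]$, kills the $x$-derivatives and turns $\partial_{p_i}$ into $-z_i$. So it suffices to show that $1\notin\sum_iz_i\,\CC[X^\circ]$.

On polynomials we have $z_i=e^{-f(\partial)}x_ie^{f(\partial)}$, so $1\notin\sum_iz_i\,\CC[X]$. By the long exact sequence of Koszul homology, it is now enough to prove that $H_1(z;\mathcal N)=0$ for each composition factor $\mathcal N$ of $\CC[X^\circ]$ over the Weyl algebra of $X$.

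By partial fractions, $\CC[X^\circ]$ is a finite sum of localizations of $\CC[X]$ at independent sets of forms $\alpha_s|_X$. Each of these is a tensor product of one-variable modules $\CC[x]$ and $\CC[x^{\pm1}]$. So there are coordinates $(x',x'')$, with the $x''$ among the $\alpha_s|_X$, in which $\mathcal N=\CC[x',\partial'']$ is generated by a vector killed by $\partial'$ and $x''$.

Filter $\mathcal N$ by $\deg x'=d$ and $\deg\partial''=1$. The leading terms of the $z_i$ are multiplication by the variables $x'$ and, up to sign, by the partial derivatives of $f(0,\partial'')$. By the choice of $f$ these form a regular sequence. Hence $H_1(z;\mathcal N)=0$.
\end{proof}

\end{document}
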